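# Generative artificial intelligence across phase transitions: the optimal data cost of predicting emergent phenomena

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tiwary et al. proposed that Generative Artificial Intelligence (AI) for chemistry be judged by whether it predicts phenomena absent from its training data, and that it will need statistical mechanics to do so. We turn this proposal into a theorem with matching upper and lower bounds. Consider hard-core particles in a $d$-dimensional box of volume $V$, with an unknown finite-range potential of body order $k$ and smoothness $s$. From $n$ unlabeled snapshots at one thermodynamic state, we construct a single force field whose ensemble is accurate simultaneously for all bounded inverse temperatures and activity fields, including those at phase transitions. With $D=d(k-1)$, its total variation error is at most of order

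$$\sqrt V\,(nV)^{-s/(2s+D)}+\sqrt{V\log(nV)/n}.$$

For training on a dilute gas, no method does better. The first term is the cost of reproducing the training state. The second is the entire additional cost of extrapolation, and its order depends on neither $k$ nor $s$. Without a locality prior, exponentially many snapshots are needed.

---

Generative models can reproduce the molecular ensembles on which they were trained. The Perspective of Tiwary et al. [1] asks for more: a model should couple correctly to its environment and predict collective behavior that it has never seen. A phase transition is a demanding test of this standard. At coexistence, an energy error of order $1/V$ per particle changes the relative weights of the phases [2], while being almost invisible in a gas. The Perspective argues that statistical mechanics is the remedy, but gives no guarantee. Here we determine, up to constant factors, how much data the task requires.

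We start with **The Theoretical Minimum**, which fixes the model and states the classical tools that we use. In **A generative method for all environments** we review earlier work, state the main theorem and prove its upper bound. **Selected applications** treats a dilute gas and condensation in a porous host, which give the matching lower bounds. **Desirables revisited** draws consequences for training and testing force fields, and **Critical assessment and outlook** sets out the limits of the result.

## 1. The Theoretical Minimum

### A. Computational chemistry

1. *Configurations:* Fix $d\ge2$ and $k\ge2$, and take the interaction range as the unit of length. The box $\Lambda$ is a torus of integer side $L\ge L_0$ and volume $V=L^d$. A configuration $\omega\subset\Lambda$ is *admissible* if its pairwise distances are at least a known $\sigma\in(0,1)$. We assume that some $k$ points have all pairwise distances in $(\sigma,1)$, so that $k$-body terms can act.

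2. *Force fields:* A potential $u=(u_2,\dots,u_k)$ has energy
$$H_u(\omega)=\sum_{j=2}^k\ \sum_{X\subset\omega,\ |X|=j}u_j(X).$$
The convex class $\mathcal U$ consists of the potentials for which each $u_j$ is symmetric, translation invariant, zero on sets of diameter at least 1, and of Hölder norm $\|u_j\|_{C^s}\le B$. Here $s>0$, and for integer $s$ we require Lipschitz derivatives of order $s-1$.

3. *Force field error:* We regard $u_j$ as a function of relative positions $r=(0,r_2,\dots,r_j)$. Let $\Gamma_j$ be the set of admissible $r$ of diameter less than 1, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\Gamma_j)$. The root mean square (RMS) norm is given by $\|u\|^2=\sum_j\langle u_j,u_j\rangle$.

4. *Environment:* An environment $e=(\beta,z)$ consists of an inverse temperature $\beta\in[0,\beta_*]$ and a measurable activity field $z:\Lambda\to[0,z_*]$. The field encodes the chemical potential, external potentials and walls. The grand canonical ensemble $P_{u,e}$ gives an admissible $N$-particle configuration the weight
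$$\frac{1}{Z_{u,e}}\,e^{-\beta H_u(\omega)}\,\frac{1}{N!}\prod_{x\in\omega}z(x)\,dx .$$

5. *Particle insertion:* For $x=(x_1,\dots,x_j)$, put
$$\lambda(x|\omega)=\mathbf 1[\omega\cup x\text{ admissible}]\;e^{-\beta[H_u(\omega\cup x)-H_u(\omega)]}\prod_i z(x_i).$$
The Georgii–Nguyen–Zessin identity [3] states that
$$\mathbb E\sum_{x}F(x,\omega\setminus x)=\mathbb E\int F(x,\omega)\,\lambda(x|\omega)\,dx, \tag{1}$$
where the sum is over ordered $j$-tuples of distinct particles of $\omega$.

6. *Weak dependence:* For a Gibbs measure on $V$ cells, let $c_{ab}$ be the largest total variation change in the conditional law of cell $a$ caused by altering cell $b$. Suppose that $\max_a\sum_bc_{ab}\le1/2$. If altering one cell changes $F$ by at most $h$, then Föllmer's covariance estimate [4] gives $\operatorname{Var}F\le CVh^2$.

7. *Long-range order:* For $d\ge2$ there is a coupling $K_d>0$ with the following property. The zero-field nearest-neighbor Ising model on a large even torus with $N$ sites has magnetization $\mathcal M$ satisfying $\mathbb E\mathcal M^2\ge cN^2$ [5]. In particular, $\mathbb E|\mathcal M|\ge cN$.

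### B. Generative AI

1. *Training data and risk:* We observe $n$ independent snapshots from $P_{u,e_0}$, without energies or forces. The training environment is $e_0=(1,z_0)$, with constant $z_0>0$. A *predictor* is any rule that turns the data into a distribution $\hat P_e$ for every $e$. With TV denoting total variation distance, define
$$R_{\rm train}=\inf_{\hat P}\sup_{u\in\mathcal U}\mathbb E\,\mathrm{TV}(P_{u,e_0},\hat P_{e_0}),\qquad R_{\rm all}=\inf_{\hat P}\sup_{u\in\mathcal U}\mathbb E\sup_e\mathrm{TV}(P_{u,e},\hat P_e).$$
In $R_{\rm all}$ the environment may be chosen after inspecting the trained model. We write $\mathrm{KL}_{\rm sym}$ for the sum of the two Kullback–Leibler (KL) divergences.

2. *Gaussian width:* For a subset $\mathcal F$ of a real Hilbert space, let $\gamma(\mathcal F)=\mathbb E\sup_{f\in\mathcal F}|X(f)|$, where $X$ is the isonormal Gaussian process. We use four standard facts [6].
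   - Width is subadditive under sums of sets.
   - A linear map multiplies width by at most its operator norm.
   - A union of $N$ sets of width at most $w$, all in a ball of radius $b$ about 0, has width at most $w+Cb\sqrt{\log 2N}$.
   - An $\eta$-separated subset of $\mathcal F$ has log-cardinality at most $C\gamma(\mathcal F)^2/\eta^2$ (Sudakov).

3. *Sampling error:* Let $\mathcal F\subset L^2(P)$ be a finite set of functions bounded by $b$, and let $P_N$ be the empirical law of $N$ independent samples from $P$. Then
$$\mathbb E\max_{f\in\mathcal F}|P_Nf-Pf|\le C\Big[\frac{\gamma(\mathcal F)}{\sqrt N}+\frac{b\log(2|\mathcal F|)}{N}\Big]. \tag{2}$$
This is Talagrand's two-metric chaining bound for Bernstein increments [6]. The $\gamma_2$ functional is at most $C\gamma(\mathcal F)$ by the majorizing measure theorem, and the sup-norm $\gamma_1$ functional is at most $Cb\log(2|\mathcal F|)$.

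4. *Density estimation:* Suppose that a family of laws has a Hellinger $\varepsilon$-net of log-cardinality $O(N\varepsilon^2)$, with $N\varepsilon^2\ge1$. Then an estimator with values in the net attains mean squared Hellinger error $O(\varepsilon^2)$ from $N$ samples [7]. The class $\mathcal U$ has sup-norm $\varepsilon$-nets of log-cardinality $O(\varepsilon^{-D/s})$, where $D=d(k-1)$ [8].

5. *Indistinguishability:* Suppose that $J\ge4$ hypotheses have data laws with pairwise KL divergence at most $(\log J)/8$, and targets at pairwise distance at least $h$. Fano's inequality then bounds the minimax risk below by $ch$. Le Cam's inequality gives the same conclusion for two hypotheses with KL divergence at most 1 [9]. We also use the tensorization bound [10]
$$\mathrm{TV}(p^{\otimes N},q^{\otimes N})\ge c\min\{1,\sqrt N\,\mathrm{TV}(p,q)\}. \tag{3}$$

Throughout, $c$, $C$ and $L_0$ are positive constants that depend only on $d,k,s,B,\sigma,z_0,\beta_*$ and $z_*$. The symbol $\asymp$ means equality up to such constants.

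## 2. A generative method for all environments

### A. Earlier approaches and the main result

Thermodynamic Maps [11] and their exponentially tilted version [12] generate ensembles at unseen conditions. Closest to our approach in spirit, Sprague et al. [13] learn an energy at one condition and reuse it across a transition. The evidence for these methods is numerical. A recent flow-matching study recovers transition temperatures but finds distorted critical fluctuations [14].

The existing theorems concern other tasks. Wei et al. [15] bound the extrapolation of a regressed observable across a transition, provided the residual lies in a finite-dimensional class. Cai and Li [16] determine the cost of locating a zero-temperature transition in nearest-neighbor lattice models. Ge et al. [17] treat parametric covariate shift. Refs. [18, 19] learn Ising models in TV at the training temperature, and Refs. [20, 21] study recovery of the potential itself. We know of no earlier optimal guarantee for the full ensemble of a continuum system at unseen conditions.

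Put
$$m=nV,\qquad \rho=m^{-s/(2s+D)},\qquad \eta^2=\rho^2+\sqrt{\frac{\log m}{m}},\qquad \Delta=\sqrt V\rho+\sqrt{\frac{V\log m}{n}} .$$

**Theorem 1.** *(a) For every training state there is an estimator $\hat u\in\mathcal U$ such that, for every $u\in\mathcal U$,*
$$\mathbb E\sup_e\mathrm{TV}(P_{u,e},P_{\hat u,e})\le C\Delta .$$
*With probability at least $9/10$, it also satisfies*
$$\sup_e\mathrm{KL}_{\rm sym}(P_{u,e},P_{\hat u,e})\le C(\Delta^2+\Delta^4),\qquad \sup_e\frac{|\log Z_{\hat u,e}-\log Z_{u,e}|}{V}\le C\eta^2 .$$

*(b) There are $z_1,C_1>0$, depending only on $d,k,s,B,\sigma$, such that for $z_0\le z_1$ and $\beta_*,z_*\ge C_1$,*
$$R_{\rm train}\asymp\min\{1,\sqrt V\rho\},\qquad R_{\rm all}\asymp\min\{1,\Delta\}.$$

Part (a) assumes no decay of correlations in either the training state or the target. Its proof first builds a pilot potential with small RMS error. It then identifies the averages of that error which an ensemble can amplify, and corrects all of them at once.

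### B. Learning from isolated clusters

Particles with no other neighbors in range reveal their interaction directly, an idea used for pair potentials in [20]. Let $Q$ be a cube of side $4k+3$, and let $\Omega$ be the set of admissible ordered $k$-tuples in $Q$. Let $p_u\propto e^{-H_u}$ be the Boltzmann density on $\Omega$. It satisfies $c\le p_u\le C$.

Pack the box with at least $cV$ disjoint blocks, each consisting of a copy of $Q$ surrounded by a corridor of width 1. Call a block *good* if it contains exactly $k$ particles, all in its copy of $Q$.

**Lemma 2.** *(a) With probability at least $1-e^{-cm}$, the snapshots contain at least $cm$ good blocks. Given which blocks are good, their randomly ordered contents are independent samples from $p_u$.*

*(b) For $2\le j\le k$ there is a linear map $T_j$ from functions on $\Gamma_j$ to functions on $\Omega$, bounded in both $L^2$ and $L^\infty$, such that $\int T_jg=0$ and*
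$$\langle u_j-v_j,g\rangle=-\int_\Omega (T_jg)\log\frac{p_u}{p_v}\qquad(u,v\in\mathcal U). \tag{4}$$
*Moreover, $\|p_u-p_v\|_2\asymp\|u-v\|$.*

*Proof.* (a) The hard core bounds the number of neighbors of any point, so one-particle insertion weights are at most a constant $\kappa$. Given the exterior of a block, its partition function is therefore at most $\exp(\kappa(4k+5)^d)$. Good contents do not interact with the exterior and have total weight at least $c$.

Thus each block is good with conditional probability at least $c$. The number of good blocks dominates a binomial variable, and Chernoff's bound applies. Given the set of good blocks and everything outside them, the Boltzmann weight factorizes over those blocks. This gives independence.

(b) Place unit cubes $Q_0,\dots,Q_k$ in $Q$, at mutual distance at least 3 and at distance at least 1 from $\partial Q$. Take $\tau\in Q_0$, $y_i\in Q_i$ and $r\in\Gamma_j$. For $S\subset\{1,\dots,j\}$, let $x^S\in\Omega$ have $i$th point $\tau+r_i$ if $i\in S$, and $y_i$ otherwise. The points $y_i$ interact with nothing, so inclusion–exclusion gives
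$$u_j(r)=\sum_S(-1)^{j-|S|}H_u(x^S).$$
Define $T_j$ by requiring, for all bounded $F$,
$$\int_\Omega F\,T_jg=\sum_S(-1)^{j-|S|}\int F(x^S)\,g(r)\,dr\,d\tau\,dy .$$
Each summand of $T_jg$ arises from $g$ by a volume-preserving change of variables and by integrating out variables over bounded sets. Hence $T_j$ is bounded in both norms. Taking $F=1$ gives $\int T_jg=0$, and taking $F=H_{u-v}$ gives (4).

Finally, (4) with $g=u_j-v_j$ gives $\|u-v\|\le C\|p_u-p_v\|_2$. Conversely, $\|p_u-p_v\|_2\le C\|H_{u-v}\|_{L^2(\Omega)}\le C\|u-v\|$. ∎

### C. The errors that an ensemble can amplify

Let $W_v(x|\omega)$ be the sum of those terms of $H_v(\omega\cup x)$ that contain at least two points of $x$. For the potential $v$, the insertion weight factorizes as
$$\lambda(x|\omega)=\kappa^j\,\mathbf 1[x\text{ admissible}]\;e^{-\beta W_v(x|\omega)}\prod_{i=1}^jf(x_i),\qquad f(y)=\frac{\lambda(y|\omega)}{\kappa}\in[0,1]. \tag{5}$$
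The activity field, however irregular, enters only through the one-particle function $f$.

Fix a reference potential $\tilde u\in\mathcal U$. Let $N_0$ bound the number of particles of an admissible configuration in a cube of side 5. A *probe* of order $j$ is a function on $\Gamma_j$ of the form
$$g(r)=\int_{[0,1]^d}e^{-\beta W_{\tilde u}(\tau+r|\zeta)}\prod_{i=1}^jf_i(\tau+r_i)\,d\tau . \tag{6}$$
Here $\beta\in[0,\beta_*]$, the $f_i$ are measurable with values in $[0,1]$, and $\zeta$ is any list of at most $N_0$ points of $[-2,3]^d$. Define
$$\|\delta\|_*=\max_j\ \sup_{g\text{ a probe of order }j}|\langle\delta_j,g\rangle| .$$
This is a weighted version of the cut norm of Frieze and Kannan [22].

**Lemma 3.** *Let $u,\hat u\in\mathcal U$ both lie within RMS distance $h$ of $\tilde u$, and put $\delta=\hat u-u$. In every environment,*
$$\mathrm{KL}_{\rm sym}(P_{u,e},P_{\hat u,e})\le C\big[Vh^2+V^2(\|\delta\|_*+h^2)^2\big],$$
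$$|\log Z_{\hat u,e}-\log Z_{u,e}|\le CV(\|\delta\|_*+h^2).$$

*Proof.* Let $v=u+t\delta$ with $t\in[0,1]$, so that $v\in\mathcal U$ and $\|v-\tilde u\|\le h$. Differentiating $\log Z_{v,e}$ in $t$ gives
$$\log\frac{Z_{\hat u,e}}{Z_{u,e}}=-\beta\int_0^1\mathbb E_vH_\delta\,dt,\qquad \mathrm{KL}_{\rm sym}=\beta^2\int_0^1\operatorname{Var}_vH_\delta\,dt. \tag{7}$$
It suffices to treat each body order $j$ separately. Put
$$F=\sum_x\delta_j(x),\qquad I(\omega)=\int\delta_j(x)\lambda(x|\omega)\,dx .$$
By (1), $\mathbb EF=\mathbb EI$.

Expand $F^2$ as a sum over pairs of tuples $x,x'$ of diameter less than 1. Call a pair *near* if $|x_1-x_1'|<3$, and *far* otherwise. Each tuple has boundedly many near partners. Near pairs therefore contribute at most $C\,\mathbb E\sum_x\delta_j(x)^2\le CVh^2$.

Far tuples are more than distance 1 apart, so $\lambda(x,x'|\omega)=\lambda(x|\omega)\lambda(x'|\omega)$. By (1), their contribution is $\mathbb EI^2$ minus the corresponding integral over near pairs. That integral is $O(Vh^2)$ because $\lambda\le C$. Hence
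$$\mathbb EF^2\le CVh^2+\mathbb EI^2. \tag{8}$$

To bound $I$, replace $W_v$ by $W_{\tilde u}$ in (5), and split the integral over $x_1$ into $V$ unit cubes. Each cube then contributes $\kappa^j\langle\delta_j,g\rangle$ for some probe $g$. Consequently,
$$|I|\le CV\|\delta\|_*+C\int^{\prime}|\delta_j(x)|\,|W_{v-\tilde u}(x|\omega)|\,dx,$$
where the prime restricts to $x$ of diameter less than 1 with $\omega\cup x$ admissible.

The sum $W_{v-\tilde u}$ has boundedly many nonzero terms, so its square is at most $C$ times the sum of their squares. Applying (1) to the particles of $\omega$ in each term, and using $\lambda\le C$, gives
$$\mathbb E\int^{\prime} W_{v-\tilde u}(x|\omega)^2\,dx\le CV\|v-\tilde u\|^2 .$$
Cauchy–Schwarz now yields $\mathbb EI^2\le CV^2(\|\delta\|_*+h^2)^2$. Together with (7), (8) and $\mathbb EF=\mathbb EI$, this proves both claims. ∎

### D. A finite discriminator

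Probes contain arbitrary functions $f_i$, so it is not evident that all of them can be estimated from one data set. Translation invariance makes this possible, because it forces the Fourier frequencies of the $f_i$ to sum to zero.

The next lemma is an injective norm estimate for a sparse Gaussian tensor. General estimates of this kind are due to Boedihardjo and to Dai and Wang [23]. We claim no novelty for this case and include a direct proof. Let $\mathbb T=(\mathbb R/4\mathbb Z)^d$, with normalized measure.

**Lemma 4.** *Let $q\ge2$. Consider the functions $r\mapsto\int_{\mathbb T}\prod_{i=1}^jf_i(\tau+r_i)\,d\tau$, where the $f_i$ are real, $\|f_i\|_2\le1$, and $f_2,\dots,f_j$ are trigonometric polynomials of degree at most $q$ in each coordinate. This class has width at most $C\sqrt{\log q}$ in $L^2(\mathbb T^{j-1})$.*

*Proof.* The Fourier coefficients of such a function are $\prod_i\hat f_i(\xi_i)$, with $\xi_1+\dots+\xi_j=0$. Each $\xi_i$ lies in a set of size $M=(2jq+1)^d$. By Parseval's identity, and after separating real and imaginary parts, it suffices to bound $\mathbb E\sup|Y(a)|$ for
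$$Y(a)=\sum_{\xi_1+\dots+\xi_j=0}X_\xi\prod_ia_i(\xi_i).$$
Here the $X_\xi$ are independent standard Gaussians, and each $a_i$ ranges over the unit ball of $\mathbb R^M$. Write $\operatorname{sd}(a)$ for the standard deviation of $Y(a)$.

First suppose that each $a_i$ has at most $N$ nonzero entries. Round the entries toward zero to multiples of $M^{-j-2}$. This does not increase $\operatorname{sd}(a)$, and it changes $Y(a)$ by at most $jM^{-3}\max|X_\xi|$. There are at most $M^{CN}$ rounded tuples. Gaussian tails and a union bound over these tuples and over $N$ give a random variable $\Xi$, with $\mathbb E\Xi\le C$, such that
$$|Y(a)|\le\Xi\,\big[\operatorname{sd}(a)\sqrt{N\log M}+M^{-1}\big] \tag{9}$$
simultaneously for all $N$ and all such $a$.

For general $a$, rank the entries of $a_i$ by decreasing magnitude. Let $S_{i,l}$ be the set of entries with rank in $[2^l,2^{l+1})$. Let $a_i^l$ be the restriction of $a_i$ to this set, and let $\mu_{i,l}$ be its largest magnitude. Writing $a_i^{\le l}$ and $a_i^{<l}$ for the partial sums, we have the telescoping identity
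$$Y(a)=\sum_{i,l}Y\big(a_1^{\le l},\dots,a_{i-1}^{\le l},a_i^l,a_{i+1}^{<l},\dots,a_j^{<l}\big).$$
In term $(i,l)$, every vector has at most $2^{l+1}$ nonzero entries. The variance of that term is at most $\mu_{i,l}^2\pi_{i,l}$, where
$$\pi_{i,l}=\sum_{\substack{\xi_1+\dots+\xi_j=0\\ \xi_i\in S_{i,l}}}\ \prod_{i'\ne i}a_{i'}(\xi_{i'})^2 .$$
The other frequencies determine $\xi_i$, so $\sum_l\pi_{i,l}\le1$. The ranking gives $\sum_l2^l\mu_{i,l}^2\le2$. By (9) and Cauchy–Schwarz,
$$|Y(a)|\le C\,\Xi\Big[1+\sqrt{\log M}\sum_{i,l}2^{l/2}\mu_{i,l}\sqrt{\pi_{i,l}}\Big]\le C\,\Xi\sqrt{\log M}.\qquad∎$$

**Lemma 5.** *For each $\tilde u\in\mathcal U$ there are finite sets $\mathcal G_j$ of functions on $\Gamma_j$, bounded by $C$, with*
$$\gamma(\mathcal G_j)\le C\eta^2\sqrt m,\qquad \log|\mathcal G_j|\le C\eta^2m,$$
*such that every $\delta\in\mathcal U-\mathcal U$ satisfies*
$$\|\delta\|_*\le\max_{j,\ g\in\mathcal G_j}|\langle\delta_j,g\rangle|+C\big(\eta\|\delta\|+m^{-1}\big). \tag{10}$$

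*Proof.* We approximate the probes in four steps. Write $w(\tau,r)$ for the exponential factor in (6). Since $m\ge L_0^d$, we may assume $\eta\le1$.

1. *Smooth the one-particle functions.* We have $\langle\delta_j,g\rangle=\int\Phi(x)\prod_if_i(x_i)\,dx$. The function $\Phi$ is supported in $[-1,2]^{dj}$, which we regard as a subset of $\mathbb T^j$. It is a uniformly Hölder function times the indicator that $x$ is admissible and $x_1\in[0,1]^d$. A translation by $y$ therefore changes it by at most $C|y|^\alpha$ in $L^1$, where $\alpha=\min\{s,1/2\}$. Replace each $f_i$ by its Fejér mean of degree $q=\lceil m^{1/\alpha}\rceil$, which still takes values in $[0,1]$. Moving the Fejér kernel onto $\Phi$ shows that $\langle\delta_j,g\rangle$ changes by at most $Cq^{-\alpha}\le C/m$.

2. *Discretize the surroundings.* The weight $w$ is uniformly Hölder in the boundedly many parameters $(\beta,\zeta)$. A list of $m^C$ weights thus approximates all of them uniformly to within $1/m$. Using only this list costs another $C/m$.

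3. *Separate $\tau$ from $r$.* Each weight is $C^s$ in $\tau\in\mathbb R^d$, uniformly in $r$. Expand it in sufficiently regular, compactly supported orthonormal wavelets [24]. On $[0,1]^d$ this gives
$$w(\tau,r)=\sum_{l\ge0}\sum_\nu b_{l\nu}(r)\psi_{l\nu}(\tau),\qquad \|b_{l\nu}\|_\infty\le C2^{-l(s+d/2)} .$$
Level $l$ has $O(2^{ld})$ terms, whose sum is $O(2^{-ls})$ uniformly. Keep the levels with $2^{ls}\le1/\eta$. This changes $g$ by $O(\eta)$ uniformly, and $\langle\delta_j,g\rangle$ by $O(\eta\|\delta\|)$. If $k=2$, then $w$ does not depend on $\tau$, and we instead use the single term $\psi=1$.

4. *Take a net.* Let $\mathcal F_j$ be the resulting class, and let $\mathcal G_j$ be a maximal $\eta$-separated subset of it in $L^2(\Gamma_j)$. This costs at most $\eta\|\delta\|$.

These steps prove (10) and the uniform bound on the functions.

It remains to bound the width. Let $A\ge1$ bound $\sum\|b_{l\nu}\|_\infty$ over the retained terms. For a fixed weight, apply Lemma 4 to each term, with first factor $\psi_{l\nu}f_1\mathbf 1_{[0,1]^d}$. Restriction to $\Gamma_j$ followed by multiplication by $b_{l\nu}$ has operator norm at most $C\|b_{l\nu}\|_\infty$. Summing the terms and taking the union over the $m^C$ weights gives
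$$\gamma(\mathcal F_j)\le CA\sqrt{\log m}.$$

If $k=2$ or $s>d/2$, we can take $A\le C$. In the remaining case, $D>d$ and $s\le d/2$. Since $\eta\ge\rho$, the retained levels have $2^l\le m^{1/(2s+D)}$, so we can take $A\le Cm^{(d/2-s)/(2s+D)}\log m$. Then
$$A\sqrt{\frac{\log m}{m}}\le C\rho^2\,m^{-(D-d)/(4s+2D)}(\log m)^{3/2}\le C\rho^2 .$$
In every case $\gamma(\mathcal F_j)\le C\eta^2\sqrt m$. Sudakov's inequality gives $\log|\mathcal G_j|\le C\eta^2m$. ∎

### E. Training the model

The estimator uses a classical one-step correction. Seeking a function estimate that is also accurate for a whole class of averages is the plug-in principle of Bickel and Ritov [25]. Lemmas 3 and 5 supply the class of averages needed here.

*Proof of Theorem 1(a).* By Lemma 2, we obtain two independent samples from $p_u$, each of size $N=\lfloor cm\rfloor$, except with probability $e^{-cm}$. On that exceptional event we output $\hat u=0$, which adds at most $C\Delta$ to the risk. We now condition on its complement.

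1. *Pilot.* Apply the density estimator of Sec. 1B to the first sample. Hellinger and $L^2$ distances are comparable because $c\le p_v\le C$. By Lemma 2(b), we obtain $\tilde u\in\mathcal U$ with
$$\mathbb E\|\tilde u-u\|^2\le C\rho^2 . \tag{11}$$

2. *Discriminator.* Build the sets $\mathcal G_j$ for $\tilde u$. From the second sample $Y_1,\dots,Y_N$, compute
$$\hat I_j(g)=\langle\tilde u_j,g\rangle-\frac1N\sum_{i=1}^N\frac{(T_jg)(Y_i)}{p_{\tilde u}(Y_i)},\qquad g\in\mathcal G_j .$$

3. *Fit.* Choose $\hat u$ from a fixed countable dense subset of $\mathcal U$ so as to minimize, to within 1, the convex loss
$$\mathcal L(v)=\frac{\|v-\tilde u\|}{\rho}+\frac1{\eta^2}\max_{j,\ g\in\mathcal G_j}\big|\langle v_j,g\rangle-\hat I_j(g)\big| .$$

We first show that the true potential has small loss. Insert $\log y=y-1+O((y-1)^2)$ into (4), and use $\int T_jg=0$. This gives
$$\langle u_j-\tilde u_j,g\rangle=-\int\frac{T_jg}{p_{\tilde u}}\,p_u+O(\|u-\tilde u\|^2),$$
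uniformly over $g\in\mathcal G_j$. Thus $\hat I_j(g)-\langle u_j,g\rangle$ is a centered empirical average plus this remainder.

The map $g\mapsto T_jg/p_{\tilde u}$ is bounded from $L^2(\Gamma_j)$ to $L^2(p_u)$, and also in $L^\infty$. Conditionally on $\tilde u$, inequality (2) and Lemma 5 bound the expected maximum of the centered averages by $C\eta^2$. With (11) and $\rho\le\eta$, we conclude that $S=\mathcal L(u)+1$ satisfies $\mathbb ES\le C$.

Both $u$ and $\hat u$ have loss at most $S$. They therefore lie within $S\rho$ of $\tilde u$, and their averages against each $g\in\mathcal G_j$ differ by at most $2S\eta^2$. By (10), $\|\hat u-u\|_*\le CS\eta^2$.

Since $V\rho^2\le\Delta^2$, $V\eta^2\le\Delta+\Delta^2$ and $S\ge1$, Lemma 3 gives
$$\sup_e\mathrm{KL}_{\rm sym}\le C\big[(S\Delta)^2+(S\Delta)^4\big],\qquad \sup_e\Big|\log\frac{Z_{\hat u,e}}{Z_{u,e}}\Big|\le CVS^2\eta^2 .$$
Pinsker's inequality and $\mathrm{TV}\le1$ imply $\sup_e\mathrm{TV}\le CS\Delta$. Taking expectations proves the first claim. Markov's inequality for $S$ proves the other two. ∎

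## 3. Selected applications

We now apply the framework to a dilute training gas, with $z_0\le z_1$, and prove Theorem 1(b).

### A. Reproducing a dilute gas

Divide the box into unit cells. Whatever the other cells contain, a cell is empty with conditional probability at least $1-C'z_0$, where $C'$ depends only on $d,k,B,\sigma$. Only the $3^d-1$ adjacent cells influence it. For small $z_1$, the weak dependence condition of Sec. 1A therefore holds throughout $\mathcal U$.

Altering one cell changes $H_{u-v}$ by at most $C\|u-v\|_\infty$. Hence (7) gives
$$\mathrm{KL}_{\rm sym}(P_{u,e_0},P_{v,e_0})\le CV\|u-v\|_\infty^2 . \tag{12}$$

**Proposition 6.** $R_{\rm train}\asymp\min\{1,\sqrt V\rho\}$.

*Proof.* By (12), a sup-norm $\rho$-net of $\mathcal U$ gives a Hellinger $C\sqrt V\rho$-net of the training ensembles. Its log-cardinality is $O(\rho^{-D/s})=O(nV\rho^2)$. Density estimation from the $n$ whole snapshots gives the upper bound.

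For the lower bound, choose a cube in the interior of $\Gamma_k$ whose images under particle permutations are disjoint. Put $h=m^{-1/(2s+D)}$. Place $\asymp h^{-D}$ disjoint smooth bumps in the cube, each of width $h$ and height $\varepsilon h^s=\varepsilon\rho$, and symmetrize them. For a small constant $\varepsilon$, every sum of distinct bumps is a $k$-body potential in $\mathcal U$.

The Varshamov–Gilbert lemma [9] supplies $J\ge\exp(ch^{-D})$ such sums at pairwise $L^1$ distance at least $c\varepsilon\rho$. By (12), their data laws have pairwise KL divergence at most $Cm\varepsilon^2\rho^2=C\varepsilon^2h^{-D}$. We fix $\varepsilon$ so that this is at most $(\log J)/8$.

For two such potentials $u,v$, identity (4) with $g=\operatorname{sign}(u_k-v_k)$ gives $\mathrm{TV}(p_u,p_v)\ge c\rho$. Let $G$ be the set of good blocks in one snapshot. By the triangle inequality, the mean TV distance between conditional laws is at most twice the TV distance between joint laws. Lemma 2(a) and (3) therefore give
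$$\mathrm{TV}(P_{u,e_0},P_{v,e_0})\ge\tfrac12\,\mathbb E_u\mathrm{TV}\big(p_u^{\otimes|G|},p_v^{\otimes|G|}\big)\ge c\min\{1,\sqrt V\rho\}.$$
Fano's inequality completes the proof. ∎

### B. Condensation in a porous host

The second term of $\Delta$ comes from a first-order transition. We realize one by adsorbing the fluid in an array of small cavities, and use the lattice gas correspondence of Lee and Yang [26].

**Proposition 7.** *If $\beta_*,z_*\ge C_1$, then $R_{\rm all}\ge c\min\{1,\sqrt{V\log m/n}\}$. Even for one fixed environment, and an isotropic pair potential known up to its well depth, the minimax error is at least $c\min\{1,\sqrt{V/n}\}$.*

*Proof.*

*The host.* Fix $a_0$ with $\max\{\sigma,2^{-1/2}\}<a_0<1$, and put $a_1=(1+a_0)/2$. Choose a spacing $a=a_0+O(1/L)$ such that $L/a$ is an even integer. At each site of the cubic lattice of spacing $a$, place a cubic cavity of side $a/q_0$. For a large fixed integer $q_0$, three conditions hold:

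- each cavity has diameter less than $\sigma$, so it holds at most one particle;
- points in adjacent cavities are at a distance in $(\sigma,a_1)$;
- points in any other two cavities are more than 1 apart.

*The potentials and environments.* Let $\chi$ be smooth and radial, equal to 1 for $|r|\le a_1$ and to 0 for $|r|\ge1$. Fix $b>0$ so that the pair potential $b\chi$ has $C^s$ norm at most $B/2$. For $l\ge1$, let $\phi_l(x)=\cos(2\pi lq_0x^{(1)}/a)$, where $x^{(1)}$ is the first coordinate. For $0<t\le1/V$, consider the pair potentials
$$u^\phi(r)=\chi(r)\,[-b+t\phi(r)],\qquad \phi\in\{0,1,\phi_1,\phi_2,\dots\}.$$
Let $e_l$ have inverse temperature $\beta=4K_d/b$ and activity
$$z(x)=e^{-d\beta b}\,(q_0/a)^d\,[1+\phi_l(x)]$$
inside the cavities, with $z=0$ outside. These environments are allowed when $C_1$ is large.

*The occupation law.* Let $o_y\in\{0,1\}$ be the occupation of cavity $y$, and let $N_{\rm b}(o)$ count adjacent occupied pairs. Under $u^0$ in environment $e_l$, a pattern $o$ has weight
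$$\exp\Big(\beta bN_{\rm b}(o)-d\beta b\sum_yo_y\Big).$$
In the spins $2o_y-1$, this is the zero-field Ising model with coupling $\beta b/4=K_d$. Call its law $\pi$.

Given $o$, the positions are independent, with density proportional to $1+\phi_l$ in each occupied cavity. Let $\bar\phi$ be the mean of $\phi(x-x')$ across an occupied bond. It equals $\phi$ when $\phi$ is constant. By orthogonality of cosines, it equals $\frac14\mathbf 1[l=l']$ when $\phi=\phi_{l'}$.

Passing from $u^0$ to $u^\phi$ multiplies the weight of $o$ by $\mathbb E[e^{-\beta t\Sigma}\mid o]$, where $\Sigma$ is the sum of $\phi(x-x')$ over occupied bonds. We have $|\beta t\Sigma|\le C$. Also $\operatorname{Var}(\Sigma\mid o)\le CV$, because terms on disjoint bonds are independent. A second-order expansion shows that the occupation law under $u^\phi$ is proportional to
$$\pi(o)\exp\big[-\beta t\,\bar\phi\,N_{\rm b}(o)+O(t^2V)\big], \tag{13}$$
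uniformly in $o$.

*Amplification at coexistence.* The law $\pi$ is invariant under $o\mapsto1-o$. Moreover, $N_{\rm b}(o)-N_{\rm b}(1-o)=d\,\mathcal M$, where $\mathcal M=\sum_y(2o_y-1)$. Long-range order thus gives
$$\inf_{x\in\mathbb R}\mathbb E_\pi|N_{\rm b}-x|\ge\tfrac d2\,\mathbb E_\pi|\mathcal M|\ge cV .$$

Take two laws of the form (13) with $|\bar\phi-\bar\phi'|\ge1/4$. Their densities with respect to $\pi$ lie in $[c,C]$. Their TV distance is therefore at least $c$ times the $\pi$-mean of the absolute value of their log-ratio. Since $t\le L_0^{-d}$ is small, and the occupations are functions of the configuration,
$$\mathrm{TV}(P_{u^\phi,e_l},P_{u^{\phi'},e_l})\ge ctV-Ct^2V\ge c'tV. \tag{14}$$

*Indistinguishability in the gas.* Take $J=\lfloor m^{1/(4s)}\rfloor$ and $t=\varepsilon\min\{1/V,\sqrt{\log m/m}\}$, with $\varepsilon$ a small constant. Then $tJ^s\le C\varepsilon$, so $u^{\phi_1},\dots,u^{\phi_J}$ lie in $\mathcal U$. By (12), their data laws have pairwise KL divergence at most $Cmt^2\le(\log J)/8$. By (14), environment $e_l$ separates hypothesis $l$ from every other by $ctV$. Fano's inequality, applied to the distance $\sup_e\mathrm{TV}$, proves the first claim.

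For the second, apply Le Cam's inequality to $u^0$ and $u^1$ in environment $e_1$, with $t=\varepsilon\min\{1/V,m^{-1/2}\}$. ∎

Since $R_{\rm all}\ge R_{\rm train}$, Propositions 6 and 7, together with part (a), prove Theorem 1(b).

### C. The same host without a locality prior

A standard unseen-event argument shows that the Boltzmann form alone is not enough. Let $\mathcal A$ be the event that the particle number is at least half the number of cavities, and hence at least $V/2$. Compare $H_{u^0}$ with the nonlocal Hamiltonian that equals $H_{u^0}$ off $\mathcal A$ and $+\infty$ on $\mathcal A$.

In the training gas, the probability of $i$ particles is at most $(C'z_0V)^i/i!$. For small $z_1$, the event $\mathcal A$ therefore has probability at most $e^{-cV}$. The two data laws are within $ne^{-cV}$ in TV, even if exact energies accompany the snapshots.

In environment $e_1$, particle–hole symmetry gives $\mathcal A$ probability at least $1/2$ under the first Hamiltonian, while it has probability 0 under the second. Every predictor thus has expected error at least $(1-ne^{-cV})/4$ for one of the two. Without locality, exponentially many snapshots are necessary.

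## 4. Desirables revisited

Ref. [1] lists qualities that Generative AI for chemistry should have. Several of them can now be quantified.

1. *The data cost of emergence:* In the setting of Theorem 1(b), solving $\Delta\asymp\varepsilon$ gives the number of snapshots needed for a small error $\varepsilon$ in all environments:
$$n\asymp\frac1{\varepsilon^2}\Big[\Big(\frac V{\varepsilon^2}\Big)^{D/(2s)}+V\log\frac V\varepsilon\Big].$$
At fixed accuracy there is a threshold at $s=D/2$. For $s<D/2$, predicting every environment costs only a constant factor more than reproducing the training gas. For $s\ge D/2$, the cost is of order $V\log V$, which exceeds that of reproducing the gas.

2. *RMS error is a poor reliability test:* Since $\|\delta\|_*\le C\|\delta\|$, Lemma 3 bounds the ensemble error by $CV\|\delta\|$. The two well depths in (14) attain this bound. A guarantee based only on the RMS rate $\rho$ therefore needs $n\asymp V^{1+D/s}$. The table compares the orders of $n$ at fixed accuracy, for $d=3$ and Lipschitz forces ($s=2$).

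   | Body order | Training gas only | All environments, optimal | All environments, from the RMS rate |
   |---|---|---|---|
   | $k=2$ | $V^{3/4}$ | $V\log V$ | $V^{5/2}$ |
   | $k=3$ | $V^{3/2}$ | $V^{3/2}$ | $V^{4}$ |
   | $k=4$ | $V^{9/4}$ | $V^{9/4}$ | $V^{11/2}$ |

3. *Existing force fields can be corrected:* If $k=2$ or $s>d/2$, the proof uses the particular value of $\rho$ only in (11). The pilot can then be any model in $\mathcal U$ trained on separate data, such as a neural network potential, whose mean squared error is at most a known $\rho_1^2\le1/4$. Running the construction with $\rho_1$ in place of $\rho$ improves its guarantee from order $V\rho_1$ to order $\sqrt V\rho_1+\sqrt{V\log m/n}$.

4. *Thermodynamics from sparse data:* The bound on $V^{-1}\log Z$ depends only on the total observed volume $m=nV$. One large snapshot therefore determines the dimensionless grand potential per volume, uniformly over all environments, with an error that vanishes as the box grows.

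## 5. Critical assessment and outlook

The results concern one species of classical particles, with a known hard core, a finite interaction range and independent equilibrium snapshots. The constants do not depend on $n$ or $V$, but they can be very large. In particular, isolated clusters are rare in a dense training liquid. The theorem counts data only. We do not claim that the estimator is fast to compute, or that its ensembles are fast to sample at coexistence.

The upper bound holds for every training state and covers rotation-invariant potentials as a subclass. The lower bounds are proved for dilute training states. The exponent $D$ and the logarithm are shown to be necessary using anisotropic potentials, whereas the bound $\sqrt{V/n}$ already holds for isotropic ones. Long-range electrostatics and nonequilibrium data remain open.

Within this scope, the standard proposed in [1] can be met. A generative model built on a local Hamiltonian can predict phases that never appear in its data, and Theorem 1 gives the optimal order of the data it needs.
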